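\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\BT}{\mathcal{B}}
\newcommand{\BTm}[1]{\mathcal{B}^{(m)}_{#1}}
\newcommand{\eps}{\varepsilon}

\title[A short count of smaller elements]{A short count of smaller elements in the Tamari and $m$-Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{binary trees, Dyck words, Tamari lattice, Tamari polynomials}

\begin{document}

\begin{abstract}
Ch\^atel and Pons proved that a recursively defined polynomial counts the trees
below a given binary tree in the Tamari order. We derive their theorem in a few
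lines from the definition of the order. We list the Dyck words that should lie
below a given one, and check that a rotation cannot leave the list.

The same check proves the $m$-Tamari version of the theorem, with no embedding
into a larger Tamari lattice. The functional equations for the intervals of both
lattices follow by summation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Tamari order} \cite{Tamari} compares binary trees with the same number
of nodes: one goes up by a \emph{right rotation}, which replaces a subtree
$((A,B),C)$ with $(A,(B,C))$. This order is a lattice \cite{HT}, and Chapoton
\cite{Chap} found that in size $n$ it has $\frac{2}{n(n+1)}\binom{4n+1}{n-1}$
intervals. The $m$-Tamari lattices of Bergeron and Pr\'eville-Ratelle \cite{BPR}
extend it to $(m+1)$-ary trees. Their intervals were counted by
Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP}.

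Both enumerations rest on a functional equation involving the linear operator
\begin{equation}
\label{eq:delta}
\Delta g := \frac{x\,g(x)-g(1)}{x-1},
\qquad\text{for which}\qquad
\Delta x^k = 1+x+\dots+x^k.
\end{equation}
Ch\^atel and Pons \cite{CP} showed that the same operator counts the elements
below a single tree.

\begin{Definition}
\label{def:poly}
The \emph{Tamari polynomials} are given by $\BT_\emptyset:=1$ and, for a binary
tree $T$ with left subtree $L$ and right subtree $R$, by
\[
\BT_T := x\,\BT_L\,\Delta\BT_R .
\]
The polynomials $\tilde\BT_T$ are given by $\tilde\BT_\emptyset:=1$ and
$\tilde\BT_T := x\,\tilde\BT_R\,\Delta\tilde\BT_L$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.2]{CP}}]
\label{thm:main}
For every binary tree $T$, the coefficient of $x^k$ in $\BT_T$ is the number of
trees $T'\le T$ with $k$ nodes on their leftmost branch. In particular, there are
$\BT_T(1)$ trees $T'\le T$. Likewise, the coefficient of $x^k$ in $\tilde\BT_T$
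is the number of trees $T'\ge T$ with $k$ nodes on their rightmost branch.
\end{Theorem}

The proof in \cite{CP} goes through the weak order on permutations, encodes
Tamari intervals by interval-posets, and studies a composition of these posets.
Here we prove the theorem from one observation on Dyck words:
\begin{center}
\emph{the words below $L\,1\,R\,0$ are the $A\,1\,B\,0\,C$ with $A\le L$ and
$BC\le R$.}
\end{center}
A rotation either acts inside one of the Dyck words $A$, $B$, $C$, or moves a
factor between $B$ and $C$, which leaves $BC$ unchanged. The operator $\Delta$
then counts the ways of cutting $BC$ in two.

The decomposition itself is not new. It is the recursive description of
intervals of Chapoton \cite[Sections 3 and 4]{Chap} with one endpoint held
fixed, and it is the word form of the composition of interval-posets
\cite[Section 3]{CP}. What we simplify is its proof. Chapoton's argument is the
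closest to ours. He first shows that the order factors along the leftmost
branch, and deduces a unique factorization of intervals into indecomposable
ones. He then describes the indecomposable intervals by deleting an edge from
every tree of a chain of rotations. We replace these stages by a single check,
with no indecomposable intervals and no transformation of chains. Other known
routes begin with a criterion for comparing two elements: distance functions in
\cite[Proposition 5]{BFP}, and focused derivations, obtained by cut elimination,
in Zeilberger's sequent calculus \cite{Zeil}. Intervals have also been encoded by
grafting trees \cite{Pons} and, recently, by leafy trees \cite{BLM}. We need no
such criterion or encoding, nor the lattice property.

Two further ideas are borrowed. Describing a principal ideal by following cover
relations is a standard device, used for instance by Bousquet-M\'elou and
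Chapoton for the greedy Tamari order \cite[Proposition 2.4]{BC}. Treating the $m$
down steps attached to an up step one at a time goes back to the pointed paths
of \cite{BFP}.

Section~\ref{sec:words} recalls the order on words and isolates the one fact
about it that we use. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:poly}. In Section~\ref{sec:m} we prove its $m$-Tamari version,
Theorem~\ref{thm:m}, which is also due to Ch\^atel and Pons.

\section{The Tamari order on words}
\label{sec:words}

\subsection{Ballot words and slides}

Fix $m\ge1$. Only $m=1$ is needed for Theorem~\ref{thm:main}. We consider words
on $\{0,1\}$ and write $\eps$ for the empty word. The letter $1$ has
\emph{height} $m$, the letter $0$ has height $-1$, and the height of a word is
the sum of the heights of its letters.

A \emph{ballot word} is a word of height $0$ with no prefix of negative height,
or equivalently with no suffix of positive height. When $m=1$ it is called a
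\emph{Dyck word}. Cutting a ballot word $W$ at each return to height $0$ gives
its \emph{primitive} factors, and we let $c(W)$ be their number. If $c(W)=k$,
there are $k+1$ ways to write $W=BC$ with $B$ and $C$ ballot words, one for each
value $0,\dots,k$ of $c(C)$.

\begin{Definition}
A \emph{slide} replaces a factor $P0$ of a word with $0P$, where $P$ is a ballot
word. We write $V\le W$, and say that $V$ is \emph{below} $W$, if some sequence
of slides, possibly empty, leads from $W$ to $V$.
\end{Definition}

This relation preserves length and is compatible with concatenation. A slide
takes a ballot word $UP0U'$ to a ballot word, because $U$ has height at least
$1$. On ballot words, $\le$ is the \emph{$m$-Tamari order} \cite{BPR,BFP}.
Indeed, the usual definition only allows $P$ to be primitive, and sliding across
$P$ amounts to sliding across its primitive factors in turn.

\begin{Lemma}
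\label{lem:inside}
Let $P$ and $D$ be ballot words such that $P0$ and $D$ occur as factors of the
same word. If the last letter of $P0$ lies in $D$, then $P0$ starts strictly
after the first letter of $D$.
\end{Lemma}

\begin{proof}
Otherwise a nonempty suffix of $P0$ would be a prefix of $D$. The former has
negative height and the latter does not.
\end{proof}

\subsection{Relation with binary trees}
\label{sec:trees}

Let $m=1$. We recall the classical dictionary used in \cite[Section 2.1]{CP}.
The word of the empty tree is $\eps$, and the word of a tree whose subtrees have
words $L$ and $R$ is $L\,1\,R\,0$. As $1R0$ is the last primitive factor of this
word, we get a bijection from binary trees to Dyck words, under which $c$ counts
the nodes of the leftmost branch. We identify each tree with its word.

The right rotation from $((A,B),C)$ to $(A,(B,C))$ reads
\[
A\,1\,B\;0\;(1\,C\,0)\ \longrightarrow\ A\,1\,B\;(1\,C\,0)\;0,
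\]
so it undoes a slide across a primitive word. Conversely, every primitive Dyck
word occurring in the word of a tree is the factor $1C0$ contributed by some
node. It follows a letter $0$ exactly when this node has a nonempty left subtree,
that is, when the rotation applies. Hence $\le$ is the Tamari order on trees.

\section{Tamari polynomials}
\label{sec:poly}

Throughout this section, $m=1$.

\subsection{The words below a Dyck word}

\begin{Proposition}
\label{prop:below}
Let $L$ and $R$ be Dyck words. The words below $L\,1\,R\,0$ are exactly the words
\begin{equation}
\label{eq:form}
A\,1\,B\,0\,C
\qquad\text{with $A,B,C$ Dyck words,}\quad A\le L,\quad BC\le R.
\end{equation}
Each of them has only one such expression.
\end{Proposition}

\begin{proof}
A word \eqref{eq:form} satisfies $A1B0C\le A1BC0\le L1R0$.

Conversely, $L1R0$ has the form \eqref{eq:form}, so it suffices to show that a
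slide $P0\to0P$ preserves this form. By Lemma~\ref{lem:inside}, applied to $B$,
$C$ and $1B0$, the factor $P0$ lies inside $A$, $B$ or $C$, or is a suffix of
$B0$. In the first three cases the slide lowers $A$ or $BC$, and the form is
preserved. In the last case $B=B'P$ with $B'$ a Dyck word. The new word is
$A\,1\,B'\,0\,(PC)$, and $B'(PC)=BC\le R$.

The expression is unique because $A$ has the length of $L$ and $1B0$ is the
primitive factor that follows $A$.
\end{proof}

For example, take $L=10$ and $R=1100$. Then $A=10$, and $BC$ is $1100$ or $1010$.
These two words can be cut in two and three ways respectively, so five words lie
below $10111000$:
\[
\begin{array}{c|ccccc}
B & 1100 & \eps & 1010 & 10 & \eps\\
C & \eps & 1100 & \eps & 10 & 1010\\ \hline
A1B0C & 10111000 & 10101100 & 10110100 & 10110010 & 10101010\\
c & 2 & 3 & 2 & 3 & 4
\end{array}
\]
The last row agrees with $x\cdot x\cdot\Delta(x+x^2)=2x^2+2x^3+x^4$.

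\subsection{Counting smaller elements in Tamari}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F_W:=\sum_{V\le W}x^{c(V)}$, so that $F_\eps=1$. We have
$c(A1B0C)=c(A)+1+c(C)$. By Proposition~\ref{prop:below} and \eqref{eq:delta},
\[
F_{L1R0}
= x\sum_{A\le L}x^{c(A)}\sum_{S\le R}\bigl(1+x+\dots+x^{c(S)}\bigr)
= x\,F_L\,\Delta F_R ,
\]
where the term indexed by $S$ accounts for the cuts $S=BC$. This is the
recursion of Definition~\ref{def:poly}, so $F_T=\BT_T$.

Reflecting trees in a vertical line reverses every rotation and exchanges left
with right. This gives the statement on $\tilde\BT_T$.
\end{proof}

\subsection{Enumeration of intervals}

Let $\Phi(x,y):=\sum_{T'\le T}x^{c(T')}y^{|T|}$, where the sum is over all Tamari
intervals and $|T|$ is the number of nodes of $T$. We let $\Delta$ act on the
variable $x$. Chapoton's equation \cite{Chap}, in the normalization of
\cite{CP}, is now immediate.

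\begin{Corollary}
We have $\Phi=1+xy\,\Phi\,\Delta\Phi$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\Phi=\sum_T y^{|T|}\BT_T$. Sum the recursion of
Definition~\ref{def:poly} over all pairs $(L,R)$.
\end{proof}

\section{\texorpdfstring{$m$}{m}-Tamari lattices}
\label{sec:m}

\subsection{Definition in terms of trees}

Let $m\ge1$ be arbitrary again. Following \cite[Section 4.2]{CP}, the word of the
empty $(m+1)$-ary tree is $\eps$, and a tree whose subtrees have words
$L,R_1,\dots,R_m$ has the word
\begin{equation}
\label{eq:mword}
L\;1\;R_m\,0\;R_{m-1}\,0\cdots R_1\,0 .
\end{equation}
This is a bijection from $(m+1)$-ary trees to ballot words. To invert it, cut the
last primitive factor after its first letter and at its first descents to the
heights $m-1,\dots,0$. The $m$-Tamari order on trees is defined through this
bijection, and we again identify trees with words. Since the word
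\eqref{eq:mword} has $c(L)+1$ primitive factors, $c$ still counts the nodes of
the leftmost branch. It also counts the contacts of the ballot path with its
base line after the starting point.

\subsection{Adding one down step at a time}

We shall read \eqref{eq:mword} from left to right, so we need words that end
lower than they start.

\begin{Definition}
A word $X$ has \emph{depth} $k\ge0$ if it has height $-k$ and no prefix of
smaller height. For such a word, $c(X)$ is the number of nonempty suffixes of
height $0$, and $F_X:=\sum_{Y\le X}x^{c(Y)}$.
\end{Definition}

The words of depth $0$ are the ballot words, and for them $c$ keeps its meaning.
A slide preserves depth, because in a word $UP0U'$ of depth $k$ the prefix $U$
has height at least $1-k$. So $F_X$ is well defined.

A word $X$ of depth $k$ has no suffix of positive height, so its suffixes of
height $0$ are ballot words. It therefore has $c(X)+1$ factorizations $X=UC$
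with $C$ a ballot word, one for each value $0,\dots,c(X)$ of $c(C)$. In each of
them $U$ has depth $k$.

\begin{Proposition}
\label{prop:m}
Let $L$ and $R$ be ballot words.
\begin{enumerate}
\item If $X$ has depth $m$, then $L1X$ is a ballot word and
$F_{L1X}=x\,F_L\,F_X$.
\item If $X$ has depth $k$, then $X0R$ has depth $k+1$ and
$F_{X0R}=F_R\,\Delta F_X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The claims on the depths of $L1X$ and $X0R$ are read off the heights of their
prefixes.

(1) The words $A1Y$ with $A\le L$ and $Y\le X$ are below $L1X$ and include it.
Since $1Y$ is a ballot word, Lemma~\ref{lem:inside} shows that a slide in $A1Y$
acts inside $A$ or inside $Y$. So these are all the words below $L1X$. The factor
$A$ is determined by its length, and $c(A1Y)=c(A)+1+c(Y)$. The formula follows.

(2) We claim that the words below $X0R$ are the words
\[
U\,0\,C\,S
\qquad\text{with $C,S$ ballot words,}\quad UC\le X,\quad S\le R.
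\]
They satisfy $U0CS\le UC0S\le X0R$ and include $X0R$. By Lemma~\ref{lem:inside},
a slide $P0\to0P$ in $U0CS$ acts inside $U$, $C$ or $S$, unless $P0$ is a suffix
of $U0$. In the first three cases it lowers $UC$ or $S$. In the last case
$U=U'P$, the new word is $U'\,0\,(PC)\,S$, and $U'(PC)=UC$. This proves the
claim.

As $U$ has depth $k$, the word $U0$ is the shortest prefix of $U0CS$ of height
$-k-1$. Also $S$ has the length of $R$, so the expression is unique. Every suffix
longer than $CS$ has negative height, so $c(U0CS)=c(C)+c(S)$. Grouping terms
according to $Y=UC$, we get
\[
F_{X0R}=\sum_{S\le R}x^{c(S)}\sum_{Y\le X}\bigl(1+x+\dots+x^{c(Y)}\bigr)
=F_R\,\Delta F_X. \qedhere
\]
\end{proof}

\subsection{Counting smaller elements in \texorpdfstring{$m$}{m}-Tamari}

\begin{Theorem}[{\cite[Section 4.4]{CP}}]
\label{thm:m}
Set $\BTm{\emptyset}:=1$ and, for an $(m+1)$-ary tree $T$ with subtrees
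$L,R_1,\dots,R_m$,
\[
\BTm{T}:=x\,\BTm{L}\,
\Delta\Bigl(\BTm{R_1}\,\Delta\bigl(\BTm{R_2}\cdots\Delta(\BTm{R_m})\cdots\bigr)\Bigr).
\]
Then the coefficient of $x^k$ in $\BTm{T}$ is the number of trees $T'\le T$ in
the $m$-Tamari order with $k$ nodes on their leftmost branch. In particular,
there are $\BTm{T}(1)$ trees $T'\le T$.
\end{Theorem}

\begin{proof}
Put $R_0:=\eps$, $X_m:=R_m$, and $X_j:=X_{j+1}\,0\,R_j$ for $j=m-1,\dots,0$.
Then $X_j$ has depth $m-j$, and $T=L\,1\,X_0$ by \eqref{eq:mword}.
Proposition~\ref{prop:m} gives
\[
F_T=x\,F_L\,F_{X_0},
\qquad
F_{X_j}=F_{R_j}\,\Delta F_{X_{j+1}}\quad(0\le j<m).
\]
Since $F_\eps=1$, the polynomials $F_T$ obey the recursion that defines
$\BTm{T}$.
\end{proof}

For example, take $m=2$, $L=\eps$ and $R_1=R_2=100$. The theorem gives
$x\,\Delta(x\,\Delta x)=2x+2x^2+x^3$. The five words below $T=110001000$ are $T$
and $101001000$, with one primitive factor, $110000100$ and $101000100$, with
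two, and $100100100$, with three.

Finally, let $\Phi^{(m)}(x,y):=\sum_{T'\le T}x^{c(T')}y^{|T|}$, summed over all
$m$-Tamari intervals. We recover the equation of \cite[Proposition 8]{BFP}, in
the normalization of \cite{CP}.

\begin{Corollary}
With $m$ occurrences of $\Delta$, we have
\[
\Phi^{(m)}=1+xy\,\Phi^{(m)}\,
\Delta\Bigl(\Phi^{(m)}\,\Delta\bigl(\Phi^{(m)}\cdots\Delta(\Phi^{(m)})\cdots\bigr)\Bigr).
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:m}, $\Phi^{(m)}=\sum_T y^{|T|}\BTm{T}$. The recursion for
$\BTm{T}$ is linear in each of its $m+1$ arguments, so we may sum it over all
tuples $(L,R_1,\dots,R_m)$.
\end{proof}

\end{document}
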